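# Screened convergence criteria for abstract polymer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Fernández–Procacci convergence criterion for the cluster expansion. The new criterion still has one weight and one inequality per polymer, but each weight is divided by an explicit screening factor. It contains Temmel's returning criterion, the non-backtracking criterion and the clique local lemma. It improves the Jansen–Kolesnikov criterion on every homogeneous model that is not a union of cliques, and an extension of it contains their criterion on all models. On chordal graphs it is necessary and sufficient. As applications we obtain two optimal zero-free discs for independence polynomials, and we raise the lower bound on the convergence radius of the hard-disk Mayer series from 0.5107 to 0.567.

## 1. Setting and previous results

Let $G$ be a simple graph on a countable set $V$ of polymers. Adjacent polymers are incompatible, and each polymer is incompatible with itself. Write $N(v)$ for the set of neighbours of $v$, and put $\Gamma(v)=N(v)\cup\{v\}$ and $\Gamma(I)=\bigcup_{u\in I}\Gamma(u)$. **The letter $I$ always denotes a finite independent set.** Put

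$$\mu(A)=\sum_{u\in A}\mu_u,\qquad \mu^I=\prod_{u\in I}\mu_u,\qquad \Xi_A(\mu)=\sum_{I\subseteq A}\mu^I .$$

A *weight* is a vector $\mu\in[0,\infty)^V$ with $\mu(\Gamma(v))<\infty$ for all $v$. For activities $\rho\in[0,\infty)^V$, the problem is the convergence of

$$\Pi_v(\rho)=\sum_{n\ge0}\frac1{n!}\sum_{u_1,\dots,u_n\in V}|\phi^T(v,u_1,\dots,u_n)|\,\rho_{u_1}\cdots\rho_{u_n},$$

where $\phi^T$ is the Ursell function. We write $\Pi^\Lambda_v$ for the series restricted to $\Lambda\subseteq V$.

Improving on Kotecký–Preiss and Dobrushin, Fernández and Procacci [FP] proved that the series converges, with $\rho_v\Pi_v(\rho)\le\mu_v$, if

$$\rho_v\,\Xi_{\Gamma(v)}(\mu)\le\mu_v\qquad\text{for all }v.\tag{FP}$$

The strongest later explicit criteria that I know are the following.

**Jansen and Kolesnikov** [JK, §2.2] improved (FP) to

$$\rho_v f_v(\nu)\le\nu_ve^{\nu(\Gamma(v))},\qquad f_v(\nu):=\sum_{I\subseteq\Gamma(v)}\nu^Ie^{\nu(\Gamma(I))}<\infty.\tag{JK}$$

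**Temmel's returning criterion** [T], for infinite connected $G$, is

$$\rho_v(1+\nu_v)\sup_{u\in N(v)}\Xi_{N(v)\setminus u}(\nu)<\nu_v.\tag{T}$$

**The non-backtracking criterion** (see [SS, AZ]) has a parameter $y_{vu}\ge0$ for each directed edge:

$$\rho_v(1+y_{vu})\prod_{w\in N(v)\setminus u}(1+y_{wv})\le y_{vu},\qquad \rho_v\prod_{w\in N(v)}(1+y_{wv})<1.\tag{NB}$$

**The clique local lemma** of Kolipaka, Szegedy and Xu [KSX] uses a family of cliques $K$ covering all vertices and edges, and parameters $x_{vK}\ge0$ for $v\in K$:

$$\sum_{v\in K}x_{vK}<1,\qquad \rho_v\le x_{vK}\prod_{K'\ni v,\ K'\ne K}\Big(1-\sum_{u\in K'\setminus v}x_{uK'}\Big).\tag{Cl}$$

Temmel also states a vertexwise mixture of (FP) and (T). I leave it out of the comparison because, as printed in the arXiv version, it admits activity $0.9$ on two incompatible polymers: use (T) at a pendant vertex and (FP) at its neighbour.

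There are also exact but non-explicit characterizations of convergence [Sh, SS, JK], and hierarchies that approach them using more and more parameters [SS, KSX, AZ].

## 2. Results

For $u\notin B$, define the *screened weight*

$$\mu_u[B]=\frac{\mu_u}{1+\mu(B\cap\Gamma(u))}.$$

The screened Fernández–Procacci and Dobrushin functions are

$$\Phi_v(\mu)=\sum_{I\subseteq\Gamma(v)}\ \min_{(u_1,\dots,u_k)}\ \prod_{i=1}^k\mu_{u_i}\big[\Gamma(\{u_1,\dots,u_{i-1}\})\big],$$

$$D_v(\mu)=\inf_{\prec}\ \prod_{u\in\Gamma(v)}\Big(1+\mu_u\big[\{w\in\Gamma(v):w\prec u\}\big]\Big).$$

The minimum is over enumerations of $I$, and the infimum is over linear orders of $\Gamma(v)$. In applications any enumerations and orders may be used.

**Theorem 1 (main theorem).** *Let $\varphi_v=\min(\Phi_v,D_v)$. If a weight $\mu$ satisfies*

$$\rho_v\,\varphi_v(\mu)\le\mu_v\qquad\text{for all }v,\tag{S}$$

*then $\Pi_v(\rho)\le\varphi_v(\mu)<\infty$ for all $v$. In particular $\rho_v\Pi_v(\rho)\le\mu_v$.*

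Every $u\in\Gamma(v)$ has $v\in\Gamma(u)$. Keeping only the screening by $v$ therefore gives

$$\Phi_v(\mu)\le\Phi^0_v(\mu):=(1+\mu_v)\,\Xi_{N(v)}\Big(\frac{\mu}{1+\mu_v}\Big)=1+\mu_v+\sum_{\emptyset\ne I\subseteq N(v)}\frac{\mu^I}{(1+\mu_v)^{|I|-1}}\le\Xi_{\Gamma(v)}(\mu).\tag{1}$$

So (FP) implies (S) with the same $\mu$. For $\mu>0$, the last inequality is strict whenever $v$ has two compatible neighbours.

**Theorem 2 (exactness).** *Suppose $G$ is chordal, that is, it has no induced cycle of length at least 4. Then $\Pi_v(\rho)<\infty$ for all $v$ if and only if (S) holds for some weight.*

In particular, (S) is exact on all trees with arbitrary activities. Fernández and Procacci noted that their criterion misses the exact value even on regular trees.

**Theorem 3 (comparison).**

*(a) On a finite graph, each of (NB) and (Cl) implies (S) for some weight. Condition (T) implies (S) on every finite induced subgraph.*

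*(b) Suppose (JK) holds, and the numbers $s_v=\nu(\Gamma(v))$ satisfy $s_ue^{s_w}\ge e^{s_u}-1$ for all adjacent $u,w$. Then (S) holds with $\mu_v=\nu_ve^{s_v}$.*

*(c) If $G$ is vertex-transitive and $\rho>0$ is constant, then (JK) implies (S). The inequality in (S) is then strict unless $G$ is a disjoint union of cliques.*

I do not know whether (JK) implies (S) on every inhomogeneous model. Theorem 8 below extends the $\Phi$-criterion so that it contains (JK) without restriction.

**Theorem 4 (optimal zero-free discs).** *Let $G$ be finite with maximum degree at most $\Delta$, where $\Delta\ge2$.*

*(a) Suppose every edge lies in at least $t$ triangles, where $0\le t\le\Delta-2$, and put $k=\Delta/(t+1)$. Then $\Xi_V(z)\ne0$ whenever*

$$\max_v|z_v|<\frac{(k-1)^{k-1}}{(t+1)\,k^k}.$$

*This radius is optimal whenever $k$ is an integer.*

*(b) If $G$ is claw-free, then $\Xi_V(z)\neq0$ whenever $\max_v|z_v|<1/(2\Delta)$. This radius is optimal for even $\Delta$.*

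In (a), the case $t=0$ is Shearer's radius [Sh], and the case $k=2$ extends the Heilmann–Lieb radius [HL] beyond line graphs. In (b), condition (FP) gives $1/(2\Delta+1)$; compare [FiP].

**Theorem 5 (hard spheres).** *Let $R_d$ be the convergence radius of the Mayer activity series for hard spheres of diameter 1 in $\mathbb R^d$, and let $v_d$ be the volume of the unit ball. Then*

$$v_2R_2>0.567,\qquad v_3R_3>0.502.$$

The best previous bound I know for $d=2$ is $0.5107$ [FPS]. For $d=3$, the criterion of [FPS] gives less than $0.493$.

The following table shows the constant activities certified on standard models. The first three numerical columns are rounded optima. The last contains lower bounds verified in §6.3.

| Model | (FP) | (T) | (JK) | Theorem 1 |
|---|---|---|---|---|
| Square lattice | 0.0954 | 0.1055 | 0.1037 | **0.1140** |
| Triangular lattice | 0.0757 | 0.0758 | 0.0801 | **0.0866** |
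| Dominoes on $\mathbb Z^2$ | 0.0769 | 0.0763 | 0.0799 | **0.0845** |
| $2\times2$ squares on $\mathbb Z^2$ | 0.0573 | 0.0561 | 0.0608 | **0.0658** |

The last row is the test case of [JK]. The table compares general criteria and does not claim records for individual lattices, where exact solutions or computer-assisted hierarchies such as [AZ] can do better.

**Method and credit.** The functions $\Phi_v$ and $D_v$ are not monotone in $\mu$, so the usual iteration does not apply. Instead we construct activities whose densities equal $\mu$ exactly, and show that these activities dominate $\rho$. This step is what allows $\mu$ to appear in denominators.

The log-submodularity used below is standard [SS, HV]. The idea of gaining from overlapping neighbourhoods appears in [JK]. The identity behind Theorem 2 is the negative-activity counterpart of Van Houdt's formula [VH]. Pegden [P] gave a different exact criterion for chordal graphs, based on a global order.

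## 3. Proof of Theorem 1

Until §3.3 the graph is finite. Put $Z_A(\sigma)=\Xi_A(-\sigma)$ and

$$\mathcal R=\{\sigma\in[0,\infty)^V: Z_A(\sigma)>0\text{ for all }A\subseteq V\}.$$

We use the following facts from [SS, §2, especially Proposition 2.8 and Theorem 2.10]. For $\sigma\ge0$, each of these statements is equivalent to $\sigma\in\mathcal R$:

- $Z_V(s\sigma)>0$ for $0\le s\le1$;
- $\Xi_V$ has no zero in the polydisc $|z|\le\sigma$;
- the Taylor series of $\log\Xi_V$ converges absolutely at $\sigma$.

In particular, $\mathcal R$ is a down-set. On $\mathcal R$ we have

$$-\log Z_A(\sigma)=\sum_{\operatorname{supp}\mathbf n\subseteq A}c_{\mathbf n}\sigma^{\mathbf n},\qquad \Pi_v(\sigma)=\frac{Z_{V\setminus\Gamma(v)}(\sigma)}{Z_V(\sigma)}.$$

Here $\mathbf n$ runs over nonzero multi-indices, $c_{\mathbf n}\ge0$, and $c_{\mathbf n}=0$ unless $\operatorname{supp}\mathbf n$ is connected.

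### 3.1 Screening

Fix $\sigma\in\mathcal R$ and put $F(A)=Z_{V\setminus A}(\sigma)/Z_V(\sigma)$. Then

$$\log F(A)=\sum_{\operatorname{supp}\mathbf n\,\cap A\ne\emptyset}c_{\mathbf n}\sigma^{\mathbf n}.\tag{2}$$

Hence $F(\emptyset)=1$ and $F$ is increasing. Comparing (2) term by term gives

$$F(A\cup B)\,F(A\cap B)\le F(A)\,F(B).\tag{3}$$

Define the *densities*, and the *conditional densities* for $u\notin B$, by

$$m_u=\sigma_u\Pi_u(\sigma)=\sigma_uF(\Gamma(u)),\qquad m_u^B=\sigma_u\frac{F(B\cup\Gamma(u))}{F(B)}.$$

Splitting independent sets according to whether they contain $u$ gives, for $u\notin B$,

$$F(B\cup\{u\})=F(B)+\sigma_uF(B\cup\Gamma(u))=F(B)\,(1+m^B_u).\tag{4}$$

Next, insert $\mathbf 1_{J\cap A=\emptyset}=\sum_{I\subseteq J\cap A}(-1)^{|I|}$ into the sum over independent sets $J$. This gives $Z_{V\setminus A}=\sum_{I\subseteq A}\sigma^IZ_{V\setminus\Gamma(I)}$. Applying this identity in $G-B$ and telescoping, we get

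$$\frac{F(B\cup A)}{F(B)}=\sum_{I\subseteq A\setminus B}\sigma^I\frac{F(B\cup\Gamma(I))}{F(B)}=\sum_{I\subseteq A\setminus B}\ \prod_{i}m_{u_i}^{B\cup\Gamma(\{u_1,\dots,u_{i-1}\})},\tag{5}$$

for any enumeration $(u_i)$ of each $I$.

**Lemma 6.** *We have $F(A)\ge1+m(A)$, $\ m_u^B\le m_u[B]$, and $\Pi_v(\sigma)\le\varphi_v(m)$.*

*Proof.* By (4) and monotonicity, adding $u$ to a set increases $F$ by at least $m_u$. This proves the first claim. By (3) and the first claim,

$$m_u^B\le\frac{\sigma_uF(\Gamma(u))}{F(B\cap\Gamma(u))}\le\frac{m_u}{1+m(B\cap\Gamma(u))}=m_u[B].$$

Now $\Pi_v(\sigma)=F(\Gamma(v))$. Identity (5) with $B=\emptyset$ bounds this by $\Phi_v(m)$. Adding the vertices of $\Gamma(v)$ one at a time and using (4) bounds it by $D_v(m)$. ∎

### 3.2 Prescribing the densities

**Lemma 7.** *Let $b\in[0,\infty)^V$. Let $h:\mathcal R\to[0,\infty)^V$ be continuous, with $h_v(\sigma)\Pi_v(\sigma)\le b_v$ for all $v$ and $\sigma$. Then $h$ has a fixed point in $\mathcal R$. In particular, every $\mu\in[0,\infty)^V$ is the density vector of some $\sigma\in\mathcal R$.*

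*Proof.* Put $\delta=\prod_v(1+b_v)^{-1}$ and $\zeta(\sigma)=\min_AZ_A(\sigma)$. Define the cutoff

$$\chi=\min\{1,\max\{0,2\zeta/\delta-1\}\}.$$

Let $T=\chi h$ on $\mathcal R=\{\zeta>0\}$, and $T=0$ elsewhere. The map $T$ is continuous, because it vanishes wherever $\zeta\le\delta/2$. Since $\Pi_v\ge1$, it maps the box $\prod_v[0,b_v]$ into itself. By Brouwer's theorem it has a fixed point $\sigma$. This point lies in $\mathcal R$, since otherwise $\sigma=T(\sigma)=0\in\mathcal R$.

At this point $m_v=\chi h_v\Pi_v\le b_v$. By (4) and Lemma 6,

$$1/Z_V=F(V)\le\prod_v(1+m_v)\le1/\delta.$$

Thus $Z_A=F(V\setminus A)Z_V\ge\delta$ for all $A$. So $\chi(\sigma)=1$ and $\sigma=h(\sigma)$.

For the last assertion, take $h_v=\mu_v/\Pi_v$ and $b=\mu$. ∎

### 3.3 Conclusion

First let $G$ be finite. Choose $\sigma\in\mathcal R$ with density vector $\mu$. By Lemma 6 and (S),

$$\sigma_v=\frac{\mu_v}{\Pi_v(\sigma)}\ge\frac{\mu_v}{\varphi_v(\mu)}\ge\rho_v .$$

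Hence $\rho\in\mathcal R$ and $\Pi_v(\rho)\le\Pi_v(\sigma)\le\varphi_v(\mu)$.

For countable $G$, take finite sets $\Lambda_n\uparrow V$ and put $\mu^{(n)}=\mu\mathbf 1_{\Lambda_n}$. For fixed $u$ and $B$, we have $\mu^{(n)}_u[B]\le\mu_u$ and $\mu^{(n)}_u[B]\to\mu_u[B]$. Since $\mu(\Gamma(v))<\infty$, dominated convergence applies to the sum $\Phi_v$, and to the product in $D_v$ for each fixed order. Therefore

$$\limsup_n\varphi_v(\mu^{(n)})\le\varphi_v(\mu).$$

Choose activities $\sigma^{(n)}$ on $G[\Lambda_n]$ with densities $\mu|_{\Lambda_n}$. Lemma 6 gives $\Pi_v^{\Lambda_n}(\sigma^{(n)})\le\varphi_v(\mu^{(n)})$ for $v\in\Lambda_n$. Consequently $\liminf_n\sigma_v^{(n)}\ge\rho_v$ for every $v$.

Fix a finite $\Lambda\ni v$ and $\theta\in(0,1)$. For large $n$ we have $\theta\rho\le\sigma^{(n)}$ on $\Lambda$, so $\Pi^\Lambda_v(\theta\rho)\le\varphi_v(\mu^{(n)})$. Let $n\to\infty$. Then let $\theta\uparrow1$ and $\Lambda\uparrow V$, using monotone convergence. This gives $\Pi_v(\rho)\le\varphi_v(\mu)$. ∎

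## 4. Proof of Theorem 2

Sufficiency is Theorem 1. For necessity, assume that all $\Pi_v(\rho)$ are finite, and fix $v$.

A finite chordal graph has a linear order in which the earlier neighbours of each vertex form a clique, namely a reversed perfect elimination order. By a diagonal argument, so does a countable chordal graph. Order $N(v)$ in this way and put $v$ first. The resulting order $\prec$ on $\Gamma(v)$ has the same property.

Suppose first that $G$ is finite, and take $\sigma=\rho$ in §3.1. For $u\in N(v)$, put

$$A=\{w\in\Gamma(v):w\prec u\},\qquad C=A\cap\Gamma(u).$$

Then $C$ is a clique containing $v$.

We claim that every path from $u$ to $A$ meets $C$. Otherwise take a shortest path from $u$ to $A$ in $G-C$. It is induced, has length at least 2, and has its interior outside $A$. It avoids $v$, and both its ends are adjacent to $v$.

A maximal run of interior vertices not adjacent to $v$, together with the two bounding vertices and $v$, would be an induced cycle of length at least 4. So all interior vertices lie in $N(v)\setminus A$ and come after $u$. The latest vertex of the path is therefore interior. Its two neighbours on the path are earlier, hence adjacent. This contradicts the path being induced, and proves the claim.

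By the claim, a connected set containing $u$ avoids $A$ exactly when it avoids $C$. Also, (5) gives $F(K)=1+m(K)$ for every clique $K$. Hence (2) yields

$$\frac{F(A\cup\{u\})}{F(A)}=\frac{F(C\cup\{u\})}{F(C)}=1+\frac{m_u}{1+m(C)}=1+m_u[A].$$

Multiplying these identities and $F(\{v\})=1+m_v$, we obtain

$$\Pi_v(\rho)=\prod_{u\in\Gamma(v)}\big(1+m_u[\{w\in\Gamma(v):w\prec u\}]\big).\tag{6}$$

For countable $G$, apply (6) in finite volumes $\Lambda\uparrow V$. The densities increase to $\mu_u:=\rho_u\Pi_u(\rho)$. Lemma 6 gives $1+\mu(\Gamma(v))\le\Pi_v(\rho)$, so $\mu$ is a weight. By dominated convergence, (6) holds in $G$ with $m=\mu$. Thus $\rho_vD_v(\mu)\le\rho_v\Pi_v(\rho)=\mu_v$. ∎

## 5. Comparison with earlier criteria

### 5.1 Proof of Theorem 3(a)

We treat (NB) and (T) together. Let $G$ be finite and connected, with at least one edge. Write $y_{\cdot v}=(y_{wv})_{w\in N(v)}$. Suppose that, for all directed edges $vu$ and for at least one vertex $o$,

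$$\rho_v(1+y_{vu})\,\Xi_{N(v)\setminus u}(y_{\cdot v})\le y_{vu},\qquad \rho_o\,\Xi_{N(o)}(y_{\cdot o})<1.\tag{7}$$

Condition (NB) implies (7) on each component, isolated vertices being trivial. Under (T), enlarge a given finite $\Lambda$ to a finite connected $\Lambda'\supsetneq\Lambda$, and set the activities to zero off $\Lambda$. Then (7) holds on $\Lambda'$ with $y_{vu}=\nu_v$ and any $o\in\Lambda'\setminus\Lambda$.

We show that (7) implies $\rho_v\Phi_v^0(\mu)=\mu_v$ for some $\mu$. This $\mu$ vanishes wherever $\rho$ does, so both assertions follow from (1).

For $x$ in the box $\prod[0,y_{vu}]$, put $t_v=\rho_v\Xi_{N(v)}(x_{\cdot v})$. Since $\Xi_{N(v)}(x_{\cdot v})\le(1+x_{uv})\,\Xi_{N(v)\setminus u}(x_{\cdot v})$, condition (7) gives

$$\frac{t_v}{1+x_{uv}}\le\frac{y_{vu}}{1+y_{vu}}.$$

So the equations $x'_{vu}/(1+x'_{vu})=t_v/(1+x_{uv})$ define a continuous map $x\mapsto x'$ of the box into itself. At a fixed point,

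$$t_v=\frac{x_{vu}(1+x_{uv})}{1+x_{vu}},\qquad 1-t_v=\frac{1-x_{vu}x_{uv}}{1+x_{vu}}.$$

Thus $1-t_v$ and $1-t_u$ have the same sign for adjacent $u,v$. Since $t_o<1$, we have $t_v<1$ for all $v$.

Put $\mu_v=t_v/(1-t_v)$. The last display gives $x_{uv}=\mu_u/(1+\mu_v)$. The definition of $t_v$ now reads $\mu_v=\rho_v\Phi^0_v(\mu)$, as required.

Now assume (Cl). Written as a lower bound on $x_{vK}$, its second inequality has a right side that is increasing in $x$. Iterating from $x=0$ therefore produces a solution with equality throughout. For this solution put

$$s_K=\sum_{u\in K}x_{uK},\qquad a_{vK}=1-s_K+x_{vK}.$$

Then $x_{vK}/a_{vK}=\rho_v/\prod_{K'\ni v}a_{vK'}$ does not depend on $K$. Hence neither does $\mu_v:=x_{vK}/(1-s_K)$. We have $x_{vK}/a_{vK}=\mu_v/(1+\mu_v)$ and $a_{vK}=(1+\mu_v)/(1+\mu(K))$, so

$$\mu_v=\rho_v(1+\mu_v)\prod_{K\ni v}\frac{1+\mu(K)}{1+\mu_v}.$$

Order $\Gamma(v)$ with $v$ first, and then list the not yet listed vertices of each $K\ni v$ in turn. If we keep only the screening within $K$, the factors of $D_v$ belonging to $K$ telescope to at most $(1+\mu(K))/(1+\mu_v)$. Thus $\rho_vD_v(\mu)\le\mu_v$. ∎

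### 5.2 Proof of Theorem 3(b) and (c)

(b) Enumerate $I$ and put $C_i=\Gamma(u_i)\cap\Gamma(\{u_1,\dots,u_{i-1}\})$, which is a subset of $N(u_i)$. Then

$$\nu^Ie^{\nu(\Gamma(I))}=\prod_i\mu_{u_i}e^{-\nu(C_i)}.$$

For $C\subseteq N(u)$ with $\nu(C)>0$, convexity of the exponential on $[0,s_u]$ and the hypothesis give

$$e^{\nu(C)}\le1+\nu(C)\frac{e^{s_u}-1}{s_u}\le1+\mu(C).\tag{8}$$

Hence $\Phi_v(\mu)\le f_v(\nu)$ term by term, and (S) follows.

(c) Condition (JK) reads $\rho_vg_v(\nu)\le\nu_v$, where $g_v=e^{-\nu(\Gamma(v))}f_v$. The function $g_v$ is increasing in each coordinate; this is essentially the auxiliary lemma of [JK, §2.2].

To see this, note that it is clear for $w\notin\Gamma(v)$. For $w\in\Gamma(v)$ we need $\partial f_v/\partial\nu_w\ge f_v$. Differentiating the exponentials reproduces all terms of $f_v$ with $w\in\Gamma(I)$. For each remaining $I$, differentiating the monomial of $I\cup\{w\}$ gives at least the term of $I$.

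So the iterates of $\nu\mapsto\rho g(\nu)$, started at $0$, increase to a solution of (JK). By transitivity this solution is constant. Since $se^s>e^s-1$ for $s>0$, part (b) applies and (8) is strict. If $v$ has two compatible neighbours, their term has $v\in C_2$, and so $\Phi_v(\mu)<f_v(\nu)$. ∎

### 5.3 An extension containing (JK) on all models

Let $G$ be finite. Given numbers $w_v(B)\ge0$ for all $v$ and all $B\subseteq V\setminus\{v\}$, put

$$\Psi_v(B)=\sum_{I\subseteq\Gamma(v)\setminus B}\ \min_{(u_1,\dots,u_k)}\prod_iw_{u_i}\big(B\cup\Gamma(\{u_1,\dots,u_{i-1}\})\big).$$

A Kirkwood–Salsburg argument in the style of [JK] requires $\rho_v\Psi_v(B)\le w_v(B)$ for every $B$. Screening allows some of these inequalities to be dropped.

**Theorem 8.** *Let $\kappa\in[0,\infty)^V$ and put $\widehat w_v(B)=w_v(B)\big(1+\kappa(B\cap\Gamma(v))\big)$. Suppose that for every $v$:*

1. *$\kappa_v\le\widehat w_v(B)$ for all $B$;*
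2. *$\rho_v\Psi_v(B)\le w_v(B)$ for $B=\emptyset$, and for those $B$ with $\widehat w_v(B)<w_v(\emptyset)$.*

*Then $\rho\in\mathcal R$ and $\rho_v\Pi_v(\rho)\le w_v(\emptyset)$.*

*Proof.* Apply Lemma 7 with $b_v=w_v(\emptyset)$ and

$$h_v=\min_B\frac{w_v(B)F(B)}{F(B\cup\Gamma(v))}.$$

We obtain $\sigma\in\mathcal R$ with $m_v^B\le w_v(B)$ for all $v$ and $B$. For each $v$, equality holds at some set $B_v$. By Lemma 6,

$$m_v\ge w_v(B_v)\big(1+m(B_v\cap\Gamma(v))\big).\tag{9}$$

We claim that $m\ge\kappa$. Otherwise $\theta=\min_{\kappa_v>0}m_v/\kappa_v$ is less than 1. At a minimizer $v$, hypothesis 1 gives $w_v(B_v)>0$. Then (9) gives $m_v>\theta\widehat w_v(B_v)\ge\theta\kappa_v$, a contradiction.

Hence $m_v\ge\widehat w_v(B_v)$. If $\widehat w_v(B_v)\ge w_v(\emptyset)$, then $m_v=w_v(\emptyset)$ and we may replace $B_v$ by $\emptyset$. So hypothesis 2 applies to $B_v$ in every case. By (5),

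$$\rho_v\Psi_v(B_v)\le w_v(B_v)=m_v^{B_v}\le\sigma_v\Psi_v(B_v).$$

Since $\Psi_v\ge1$, we get $\rho\le\sigma$. Thus $\rho\in\mathcal R$ and $\rho_v\Pi_v(\rho)\le m_v\le w_v(\emptyset)$. ∎

With $w_v(B)=\mu_v[B]$ and $\kappa=\mu$, only $B=\emptyset$ has to be checked. This is the $\Phi$-criterion of Theorem 1.

With $w_v(B)=\nu_ve^{\nu(\Gamma(v)\setminus B)}$ and $\kappa=0$, we have

$$\Psi_v(B)=g_v(\nu\mathbf 1_{V\setminus B})\,e^{\nu(\Gamma(v)\setminus B)}.$$

Since $g_v$ is increasing, (JK) implies the hypotheses of Theorem 8 in every finite volume of every model, with bounds uniform in the volume.

## 6. Applications

### 6.1 Proof of Theorem 4

Take $\mu$ constant and put $x=\mu/(1+\mu)\in(0,1)$.

(a) Order $\Gamma(v)$ with $v$ first and $N(v)$ in uniformly random order. Suppose $u\in N(v)$ has $q\ge t$ neighbours in $N(v)$. The number $j$ of these that precede $u$ is uniform on $\{0,\dots,q\}$. The factor of $u$ in $D_v$ is

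$$1+\frac{\mu}{1+(j+1)\mu}=\frac{1+(j+1)x}{1+jx}.$$

Its expected logarithm telescopes to

$$\frac{\log(1+(q+1)x)}{q+1}\le\frac{\log(1+(t+1)x)}{t+1}.$$

Some order does at least as well as the average, so $D_v\le(1+\mu)(1+(t+1)x)^k$. Thus (S) holds for $\rho=x/(1+(t+1)x)^k$. Letting $x\uparrow1/(\Delta-t-1)$ gives the stated radius.

For optimality, let $k\ge2$ be an integer and let $H_0$ be a single root. Build $H_{n+1}$ from $k-1$ cliques of size $t+2$ that share only a root $o$, by making each of their other vertices the root of a new copy of $H_n$. These graphs satisfy the hypotheses.

Suppose a constant $\rho$ lies in $\mathcal R$ for every $H_n$, and put $p_n=\rho Z_{H_n\setminus\Gamma(o)}/Z_{H_n\setminus o}$. Each of the $k-1$ components of $H_{n+1}-o$ has partition function $Z_{H_n\setminus o}^{\,t+1}\,(1-(t+1)p_n)$, which must be positive. Therefore

$$p_0=\rho,\qquad (t+1)p_n<1,\qquad p_{n+1}=\rho\,(1-(t+1)p_n)^{-(k-1)}.$$

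The sequence increases to a limit $p\le1/(t+1)$, and

$$\rho=p\,(1-(t+1)p)^{k-1}\le\frac{(k-1)^{k-1}}{(t+1)k^k}.$$

For any larger $\rho$, the univariate independence polynomial of some $H_n$ therefore has a zero in $[-\rho,0)$.

(b) The set $N(v)$ contains no independent triple. By Mantel's theorem, it contains at most $\Delta^2/4$ independent pairs. So (1) gives $\Phi_v\le(1+\mu)(1+\Delta x/2)^2$. Letting $x\uparrow2/\Delta$ gives the radius $1/(2\Delta)$. For even $\Delta$, the graphs $H_n$ with $k=2$ and $t+1=\Delta/2$ are claw-free, which proves optimality. ∎

### 6.2 Proof of Theorem 5

For $|y|=r\le1$ and $a>0$, define

$$A_d(r)=\frac{\operatorname{vol}\{w:|w|<r,\ |w-y|<1\}}{v_d},\qquad \log L_d(a)=\int_0^1\frac{a\,d\tau}{1+aA_d(\tau^{1/d})}.$$

We first prove that, in every dimension,

$$v_dR_d\ge a/L_d(a).\tag{10}$$

Take $V=\varepsilon\mathbb Z^d$, with two points incompatible when their distance is less than 1. Take the constant weight $\mu=a\varepsilon^d/v_d$, and order $\Gamma(0)$ by distance from $0$.

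The lattice points of the convex set defining $A_d(|y|)$ precede $y$ and are incompatible with it. As $\varepsilon\to0$, their total weight tends to $aA_d(|y|)$, uniformly in $y$. Using $\log(1+s)\le s$ and Riemann sums, we get $\limsup_{\varepsilon\to0}D_0(\mu)\le L_d(a)$.

Let $0<zv_d<a/L_d(a)$. For small $\varepsilon$, Theorem 1 applies with $\rho=z\varepsilon^d$ and gives $\Pi_0(\rho)\le a/(zv_d)$. The $n$-th term of $\Pi_0(\rho)$ is a Riemann sum for

$$\frac{z^n}{n!}\int|\phi^T(0,y_1,\dots,y_n)|\,dy_1\cdots dy_n .$$

The integrand is bounded, compactly supported and continuous almost everywhere, so these Riemann sums converge. By Fatou's lemma, the sum of the limits is finite. This sum is the absolute series of the derivative of the Mayer pressure series, which proves (10).

For $r\le1/2$ we have $A_d(r)=r^d$. So the range $\tau\le2^{-d}$ contributes the factor $1+2^{-d}a$ to $L_d(a)$. For $r\ge1/2$, polar coordinates about $y$ give

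$$A_2(r)=\frac2\pi\int_0^1s\arccos\frac s{2r}\,ds=\frac{\alpha+r^2(\pi-2\alpha-\sin2\alpha)}{\pi},\qquad \alpha=\arccos\frac1{2r},$$

$$A_3(r)=\int_0^1\frac{3s^2}2\Big(1-\frac s{2r}\Big)ds=\frac12-\frac3{16r}.$$

**Dimension 2.** Take $a=3$. Since $\arccos$ is concave and decreasing on $[0,1]$, the function $A_2(\sqrt\tau)$ is concave on $[1/4,1]$. So $3/(1+3A_2(\sqrt\tau))$ is convex there, and the trapezoid rule overestimates its integral.

| $\tau$ | 1/4 | 1/3 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| lower bound on $A_2(\sqrt\tau)$ | 0.25 | 0.297 | 0.3408 | 0.3728 | 0.391 |
| upper bound on the integrand | 1.7143 | 1.5865 | 1.4834 | 1.4162 | 1.3806 |

The trapezoid sum is less than $1.1055$. Hence $L_2(3)<\frac74e^{1.1055}<5.287$, and $v_2R_2>0.567$.

**Dimension 3.** Take $a=2$. Then

$$\log\Big(\frac45L_3(2)\Big)=\int_{1/2}^1\frac{3r^3\,dr}{r-3/16}=\frac78+\frac{27}{128}+\frac{27}{512}+\frac{81}{4096}\log\frac{13}5<1.1576 .$$

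Hence $L_3(2)<3.978$, and $v_3R_3>0.502$. ∎

For comparison, two uniform points of the unit ball in $\mathbb R^3$ are compatible with probability $17/32$. The bound of [FPS] is therefore at most $\max_aa/(1+a+\frac{17}{64}a^2)<0.493$. In dimension 1, letting $a\to\infty$ in (10) gives $2/e$, the exact value for hard rods.

### 6.3 The lattice values

Take $\mu$ constant and write $\beta_j=\mu/(1+j\mu)$. The $i$-th member of an independent set contributes $\beta_j$, where $j$ is the number of its neighbours that are adjacent to an earlier member. Counting these neighbours gives the following bounds.

| Model | Upper bound on $\Phi_v$ | $\mu$ | Value is below |
|---|---|---|---|
| Square | $1+\mu(5+2\beta_1+4\beta_2+4\beta_2^2+\beta_2^2\beta_3)$ | 3/4 | 6.5785 |
| Triangular | $1+\mu(7+3\beta_1+6\beta_2+2\beta_2\beta_3)$ | 2/3 | 7.6942 |
| Dominoes | $1+\mu(7+7\beta_1+2\beta_2)$ | 1/2 | 5.9167 |
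| $2\times2$ squares | $1+\mu(9+2\beta_1+8\beta_2+6\beta_3+8\beta_3^2+\beta_3^2\beta_5)$ | 1/2 | 7.5962 |

Dividing $\mu$ by the last column gives the values in §2.

Replacing each $\beta_j$ by $\mu$ recovers the (FP) polynomials. For the triangular lattice this polynomial is $1+7\mu+9\mu^2+2\mu^3$. The arXiv version of [FP] prints $8\mu^2$ and obtains $0.078$, but a hexagon has nine non-adjacent pairs.
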